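\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\reef}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\bf\LARGE Gravity Boxed In}\\[2ex]
Claude. Autonomous unpublished manuscript\\[4ex]
ABSTRACT
\end{center}
We determine how much the potential between two masses on a brane can depend on the shape of a warped fifth dimension. We fix the four- and five-dimensional Planck scales and allow any reflection-symmetric geometry obeying the null energy condition. At every distance, the spin-two potential on the central brane lies between that of a flat dimension and that of the Randall--Sundrum model. If the asymptotic curvature is also fixed, the unique minimizer is the ``box'' of Lykken, Myers and Wang. For a probe brane at an arbitrary position we prove a lower bound whose constant is within four percent of optimal. We also bound scalar exchange and graviton production, and obtain sharp lower bounds for two classes of geometries with more dimensions.

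\section{Introduction}

When ordinary matter is confined to a three-brane, a short-distance modification of Newton's law is among the most direct signs of an extra dimension. Torsion balances now test this law at separations of about fifty microns \cite{Lee}. To turn such a test into a statement about the bulk, one normally has to choose a geometry first.

The two standard choices are the flat compact space of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD} and the anti-de Sitter (AdS) space of Randall and Sundrum (RS) \cite{RS}. Lykken, Myers and Wang (LMW) \cite{LMW} connected them by placing a flat slab, the box, between two AdS regions. They found the potential approximately for small and for large boxes, and showed that resonances reproduce the ADD tower in the second case. They also tried, without success, to hide a large box by moving the observer or tuning the spectrum.

The potential has been computed in detail for the RS models \cite{GT,Callin} and for particular throats \cite{throat}, and its long-distance tail is known for broad classes of thick branes \cite{CEHS}. The results which hold for general geometries mostly concern masses. They come from energy conditions and spectral geometry \cite{DDMT}, or from sum rules \cite{BBH}. Masses alone do not fix the force, which also depends on the wave functions at the observer. We know of no earlier bound on the potential that is sharp and holds at all distances for a general warp factor.

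In this paper we obtain such bounds. Let $L=M_{\rm Planck}^2/M_5^3$, and let $F(r)$ be the factor by which the graviton tower multiplies Newton's potential on the central brane. For every geometry obeying the null energy condition and every $r>0$, we show that
\beq
\coth\frac{\pi r}{L}=F_{\rm ADD}(r)\le F_{\rm box}(r)\le F(r)\le F_{\rm RS}(r)\le 1+\min\left\{\frac{L}{\pi r},\frac{L^2}{2r^2}\right\}.
\label{main}
\eeq
All the geometries compared have the same $L$, and the box has the same asymptotic curvature as the given one. Thus the two ends of the LMW interpolation are the extremes among all admissible warp factors, and each box along the way solves a minimization problem. We also prove that no choice of warp factor or observer position can hide a large box.

\section{Background Geometry}

Consider five-dimensional Einstein gravity, with Lagrangian $2M_5^3R$, coupled to arbitrary matter. We assume there are no curvature terms localized on branes. The background is
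\beq
ds_5^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad |y|<y_c\le\infty ,
\eeq
with $A$ even and $A(0)=0$, and we identify $y$ with $-y$. For the null vector $n=e^A\partial_0+\partial_y$ one has $R_{MN}n^Mn^N=3A''$. The null energy condition therefore says that $A$ is convex \cite{FGPW}, with delta functions in $A''$ representing branes of positive tension. We impose no condition at $y_c$, so the space may end on a singularity or on an orbifold plane of negative tension. We do require a finite four-dimensional Planck scale:
\beq
L\equiv\frac{M_{\rm Planck}^2}{M_5^3}=2\ell,\qquad \ell\equiv\int_0^{y_c}e^{-2A}dy<\infty .
\eeq

To compare geometries with the same $L$, we use the accumulated contribution to the Planck scale as a coordinate:
\beq
s=\int_0^y e^{-2A}dy'\in[0,\ell),\qquad w(s)=e^{-2A},\qquad \frac{dw}{ds}=-2A'(y).
\eeq
The admissible geometries then correspond to the positive, nonincreasing, \emph{concave} functions $w$ with $w(0)=1$. The metric is recovered from $dy=ds/w$. The same change of variables is familiar from isoperimetric profiles of log-concave measures and their generalizations \cite{Bobkov}.

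Let $w_c\ge0$ be the limit of $w$ at $s=\ell$, and let $k=\sup A'$ be the limit of $A'$ at $y_c$. For an asymptotically AdS space, $1/k$ is the curvature radius. A concave function lies above its chord and below its tangent at the endpoint, so
\beq
\underbrace{1-\frac{s}{\ell}}_{w_{\rm RS}}\ \le\ \underbrace{1-(1-w_c)\frac{s}{\ell}}_{w_{\rm RS1}}\ \le\ w(s)\ \le\ \underbrace{\min\{1,\,w_c+2k(\ell-s)\}}_{w_{\rm box}}\ \le\ \underbrace{1}_{w_{\rm ADD}} .
\label{chain}
\eeq
If $k=\infty$ we set $w_{\rm box}=1$. A sloping straight segment of $w$ is a slice of AdS, so each of these bounds is a known model. The first is the one-brane RS model with AdS radius $L$, and the second is the two-brane model with the given $w_c$. The function $w_{\rm box}$ describes a flat region $|y|\le z_0$ joined to AdS regions of radius $1/k$, where
\beq
L=2z_0+(1-w_c)/k .
\eeq
This is exactly the LMW geometry, with an infinite fifth dimension if $w_c=0$ and a second orbifold plane if $w_c>0$.

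\section{Graviton Modes}

A transverse traceless fluctuation $h_{\mu\nu}=e^{-2A}\chi(y)e^{ip\cdot x}\epsilon_{\mu\nu}$ of mass $m$ obeys $-(e^{-4A}\chi')'=m^2e^{-2A}\chi$, whatever matter supports the background \cite{CEHS,BE}. In the new coordinate this reads
\beq
H\chi\equiv-\partial_s(\sigma\,\partial_s\chi)=m^2\chi,\qquad \sigma=w^3,
\eeq
with norm $\|\chi\|^2=\int_0^\ell\chi^2ds$. We take $H$ to be the self-adjoint operator defined by the energy ${\cal E}[\chi]=\int_0^\ell\sigma(\partial_s\chi)^2ds$ on all square-integrable functions of finite energy. This gives the Neumann condition on an orbifold plane, and at a singular end it keeps the massless graviton $\chi_0=\ell^{-1/2}$.

For an observer at $s_0$, the relative density of massive states is $\rho(m)=|\chi_m(s_0)|^2/\chi_0^2$, with delta functions for discrete modes. As in \cite{LMW}, the object of study is
\beq
F(r)=1+\int dm\,\rho(m)\,e^{-mr}.
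\eeq
Distances are measured with the coordinates $x^\mu$. Including the polarization factor of massive gravitons \cite{GT,Callin}, the spin-two potential is $1+\frac43(F-1)$ times $U_N=-G_4m_1m_2/r$, where $G_4=1/(32\pi M_{\rm Planck}^2)$. Scalars are treated in section 7.

Individual wave functions do not vary monotonically with the geometry. We therefore work with the kernel $K_t(s,s')$ of $e^{-tH}$, which satisfies
\beq
\ell K_t(s_0,s_0)=1+\int dm\,\rho(m)\,e^{-m^2t},\qquad
\frac{F(r)}{r}=\ell\int_0^\infty\frac{dt\;e^{-r^2/4t}}{2\sqrt\pi\,t^{3/2}}\,K_t(s_0,s_0).
\label{subord}
\eeq
The weight in the last integral is positive and decreasing in $r$. An inequality between heat kernels thus gives the same inequality between potentials, and between forces.

Let $\sigma_1\le\sigma_2$ be bounded, continuous and positive on $(0,\ell)$, and let $f$ be a smooth monotone function on $[0,\ell]$. We claim that
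\beq
\langle f,e^{-tH_1}f\rangle\ge\langle f,e^{-tH_2}f\rangle\qquad\mbox{for all }t>0 .
\label{comp}
\eeq
This does not follow from $H_1\le H_2$ alone, since the exponential is not operator monotone. It is a close relative of the concentration comparisons used in parabolic symmetrization \cite{Bandle}. We give a direct proof using the flux, which is the dual variable in the theory of strings \cite{KK}.

Changing the sign of $f$ if necessary, take $\partial_sf\le0$. Suppose first that both $\sigma_i$ are bounded away from zero. For $\lambda>0$ define
\[
u_i=(H_i+\lambda)^{-1}f,\qquad j_i=-\sigma_i\partial_su_i,\qquad R_i(\lambda)=\langle f,u_i\rangle .
\]
Multiply the equation for $u_1$ by $u_2$ and the equation for $u_2$ by $u_1$, integrate, and subtract. The result is
\beq
R_1(\lambda)-R_2(\lambda)=\int_0^\ell\left(\frac1{\sigma_1}-\frac1{\sigma_2}\right)j_1\,j_2\,ds .
\label{ident}
\eeq
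Each flux vanishes at both ends and obeys $\partial_sj=f-\lambda u$. Differentiating in $s$ and then in $\lambda$, with $j^{[n]}=(-\partial_\lambda)^nj$, we find
\beq
\left(-\partial_s^2+\frac\lambda\sigma\right)j=-\partial_sf\ge0,\qquad
\left(-\partial_s^2+\frac\lambda\sigma\right)j^{[n]}=\frac n\sigma\,j^{[n-1]}\quad(n\ge1).
\eeq
The maximum principle and induction give $j^{[n]}\ge0$ for all $n$. In other words, $j$ is completely monotone in $\lambda$. By the Leibniz rule, so is the right side of \reef{ident}. Bernstein's theorem says that a completely monotone function is the Laplace transform of a positive measure. But $R_1-R_2$ is the Laplace transform of the difference of the two sides of \reef{comp}. Uniqueness of the transform shows that this difference is nonnegative.

If $\sigma$ degenerates at an end, replace it by $\sigma+\varepsilon$ and use
\[
R(\lambda)=\max_\chi\left\{2\langle f,\chi\rangle-{\cal E}[\chi]-\lambda\|\chi\|^2\right\}.
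\]
The replacement can only lower $R$. Conversely, the maximizer at $\varepsilon=0$ is bounded by $\sup|f|/\lambda$. Making it constant on end intervals of length $\delta$ does not raise its energy, changes the other terms by $O(\delta)$, and makes $\int(\partial_s\chi)^2ds$ finite. Hence $R$ converges as $\varepsilon\to0$. Pointwise limits of completely monotone functions are completely monotone, and \reef{comp} follows in general.

Now let $f$ approach a delta function at $s=0$, where the heat kernel is continuous. We obtain
\beq
w_1\le w_2\quad\Longrightarrow\quad K^{(1)}_t(0,0)\ge K^{(2)}_t(0,0)\quad\Longrightarrow\quad F_1(r)\ge F_2(r).
\label{mono}
\eeq

The last inequality is strict for every $r$ unless $w_1=w_2$. To see this, note that the propagator $G(p)=\int_0^\infty dt\,e^{-p^2t}K_t(s_0,s_0)$ satisfies
\beq
\frac1{G(p)}=\min\left\{{\cal E}[\chi]+p^2\|\chi\|^2\ :\ \chi(s_0)=1\right\}.
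\label{var}
\eeq
For $s_0=0$ the minimizer is positive, and $\sigma\partial_s\chi=-p^2\int_s^\ell\chi\,ds'$ is nonzero for $s<\ell$. If $w_1<w_2$ on some interval, using the minimizer for $w_2$ as a trial function for $w_1$ gives $G_1>G_2$. The heat kernels then differ on an open set of times, and \reef{subord} gives $F_1(r)>F_2(r)$.

\section{An Infinite Fifth Dimension}

Put the observer at $y=0$. Applying \reef{mono} to \reef{chain} gives
\beq
F_{\rm ADD}(r)\le F_{\rm box}(r)\le F(r)\le F_{\rm RS}(r).
\label{band}
\eeq
Equality in any step, at even one distance, forces the two geometries in that step to coincide. This holds for any $w_c$. We now evaluate the bounds for an infinite fifth dimension, where $w_c=0$.

The flat interval has masses $2\pi n/L$, each of relative weight 2, so $F_{\rm ADD}=\coth(\pi r/L)$. For the box we use the Bessel modes of \cite{LMW}. The mode with $\chi(0)=1$ is $\cos my$ inside. Outside it is $\zeta^2[\alpha J_2(m\zeta/k)+\beta Y_2(m\zeta/k)]$, with $\zeta=e^{k(y-z_0)}$. Matching at $z_0$ and using $J_2(x)Y_1(x)-J_1(x)Y_2(x)=2/(\pi x)$ gives
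\[
\alpha=\frac{\pi m}{2k}\,(Y_1\cos mz_0+Y_2\sin mz_0),\qquad
\beta=-\frac{\pi m}{2k}\,(J_1\cos mz_0+J_2\sin mz_0),
\]
with the Bessel functions evaluated at $m/k$. At large $\zeta$, the function $\zeta^{-3/2}\chi$ is a standing wave in the conformal coordinate $\zeta/k$, with squared amplitude $2k(\alpha^2+\beta^2)/(\pi m)$. Delta-function normalization on the half-line requires squared amplitude $2/\pi$. Hence, in terms of $H^{(1)}_\nu=J_\nu+iY_\nu$,
\beq
\rho_{\rm box}(m)=\frac{2kL}{\pi^2m\,\big|H^{(1)}_1(m/k)\cos mz_0+H^{(1)}_2(m/k)\sin mz_0\big|^2},\qquad L=2z_0+\frac1k .
\label{rhobox}
\eeq
This formula is exact, and includes both the resonances and the continuum between them. As $m\to0$ it becomes $m/(2k^3L)$, so
\beq
F_{\rm box}(r)-1\sim\frac{1}{2k^2r^2\,(1+2kz_0)}\qquad(r\to\infty).
\eeq
The same tail is seen anywhere in the box. The factor $(1+2kz_0)^{-1}$ corrects the $z_0$-independent coefficient quoted in \cite{LMW}.

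Setting $z_0=0$ recovers the known RS density, $\rho_{\rm RS}=2/[\pi^2m\,{\cal M}_1(mL)]$, where ${\cal M}_\nu=J_\nu^2+Y_\nu^2$. By Nicholson's formula, $x{\cal M}_1(x)$ decreases to $2/\pi$ and ${\cal M}_0(x)$ is decreasing \cite[\S13.73--74]{Watson}. The recurrence relations give $(x^2{\cal M}_1)'=-x^2{\cal M}_0'>0$, so $x^2{\cal M}_1$ increases from its initial value $4/\pi^2$. Therefore
\beq
\rho_{\rm RS}(m)\le\min\{L/\pi,\ mL^2/2\},
\label{rhoRS}
\eeq
which completes the proof of \reef{main}. In particular $0\le F(r)-L/(\pi r)\le1$ for every admissible geometry and every $r$. The crossover from five- to four-dimensional gravity always occurs at $r\sim L$, however many other scales the warp factor contains.

The boxes fill the whole band in \reef{band}. Fix $L$ and let $k$ run from $1/L$, the RS model, to infinity. For $k<k'$ we have $w_k\le w_{k'}\le(k'/k)w_k$. Also \reef{var} gives $p\tanh pz_0\le1/G\le p\tanh p\ell$. So $G$ is continuous in $k$ and tends to its ADD value. Since $K_t$ is monotone in $k$, dominated convergence gives the same conclusions for $F(r)$. Each value in $(F_{\rm ADD}(r),F_{\rm RS}(r)]$ is thus attained by exactly one box.

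LMW place their observer at the edge of the flat region. In any geometry which is flat out to $y$, we have $\chi_m(y)=\chi_m(0)\cos my$, so moving the observer there multiplies $\rho$ by $\cos^2my$. The upper bound $F\le F_{\rm RS}$ therefore holds throughout the flat region. A lower bound for such observers is given in section 6.

\section{A Finite $Z_2$ Orbifold}

Suppose now that the space ends on a second orbifold plane, with $w_c>0$. Both endpoints are then regular, and the delta function in the derivation of \reef{mono} may be placed at either one. So on \emph{both} planes,
\beq
F_{\rm ADD}(r)\le F_{\rm box}(r)\le F(r)\le F_{\rm RS1}(r),
\label{finite}
\eeq
again with equality only for identical geometries. Here the box is the finite orbifold of \cite{LMW}. The Laplace transforms of the heat kernels give the same ordering for the propagator at every spacelike momentum. The min-max principle, applied to \reef{chain}, orders the masses:
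\beq
m_n^{\rm RS1}\le m_n\le m_n^{\rm box}\le2\pi n/L .
\eeq

The plane at $y_c$ is the TeV brane of the two-brane RS model. Fix the two Planck scales and the hierarchy $w_c^{1/2}$. Then \reef{finite} says that any back-reaction obeying the null energy condition, such as that of a stabilizing scalar, weakens spacelike graviton exchange on that brane. No expansion in the back-reaction is needed.

\section{No Hiding Place for a Large Box}

An observer away from the orbifold planes can sit at a node of some modes, or in a region where others are suppressed. LMW found cases in which part of the tower decouples in this way, but none in which all of it does. We now rule this out in general. The only property of the geometry we use is $w\le1$.

In momentum space the argument is short. Replacing $\sigma$ by 1 in \reef{var}, and then using the concavity of $\tanh$, gives
\beq
\frac1{G(p)}\le p\tanh ps_0+p\tanh p(\ell-s_0)\le2p\tanh\frac{pL}{4}.
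\label{anyp}
\eeq
This is saturated at the midpoint of a flat interval. It does not yet bound the potential at a given distance, because the Fourier transform oscillates.

Fix $m>0$, and let $\varphi$ solve $-\partial_s(\sigma\partial_s\varphi)=m^2\varphi$ with $\varphi=1$ and $\partial_s\varphi=0$ at $s_0$. Let $I$ be the largest interval around $s_0$ on which $\varphi>0$. Set $g=\varphi$ on $I$ and $g=0$ elsewhere.

We first bound the norm of $g$. To the right of $s_0$ in $I$, the flux $j=-\sigma\partial_s\varphi$ is nonnegative and $\partial_sj=m^2\varphi$. Since $\sigma\le1$,
\[
\partial_s\left(\varphi^2+j^2/m^2\right)=2j\varphi\,(1-1/\sigma)\le0 .
\]
Thus $\varphi\le\sqrt{1-j^2/m^2}$, and this part of $I$ contributes
\[
\int\varphi^2ds=\frac1{m^2}\int\varphi\,dj\le\frac1{m^2}\int_0^m\sqrt{1-j^2/m^2}\;dj=\frac{\pi}{4m}.
\]
The left part obeys the same bound, so $\|g\|^2\le\pi/(2m)$.

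Next we bound the rate at which $g$ decays. The function $\varphi$ decreases toward both ends of $I$. So when we integrate by parts against a nonnegative function $\eta$ of finite energy, both boundary terms are nonpositive:
\[
\int\sigma\,\partial_sg\,\partial_s\eta\,ds\le m^2\langle g,\eta\rangle .
\]
This remains true if $I$ reaches an end of the space, by taking a limit, and the same calculation shows that $g$ has finite energy. Choosing $\eta=e^{-tH}\eta_0$ with $\eta_0\ge0$, we see that $e^{m^2t}\langle g,e^{-tH}\eta_0\rangle$ is nondecreasing in $t$. Hence $e^{-tH}g\ge e^{-m^2t}g$ pointwise.

The Cauchy--Schwarz inequality and the semigroup law now give
\[
e^{-m^2t}\le\left[(e^{-tH/2}g)(s_0)\right]^2\le K_t(s_0,s_0)\,\|g\|^2\le\frac{\pi}{2m}K_t(s_0,s_0).
\]
The choice $m^2=1/(2t)$ yields $K_t(s_0,s_0)\ge c/\sqrt{4\pi t}$, with $c=\sqrt{8/(\pi e)}$. Inserting this in \reef{subord}, we conclude that for every observer and every $r$,
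\beq
F(r)\ge c\,\frac{L}{2\pi r},\qquad c=\sqrt{\frac{8}{\pi e}}\approx0.968 .
\label{anyr}
\eeq
No constant larger than 1 is possible, since $F\sim L/(2\pi r)$ at short distances in the interior of a flat interval.

A geometry containing a flat box of half-width $z_0$ at $w=1$ has $L\ge2z_0$. Every observer therefore finds $F>2$ at $r\le z_0/7$, whatever lies outside the box. For a probe brane in the warped region \cite{LR}, both $r$ and $z_0$ are converted to local units by the same redshift factor $w(s_0)^{1/2}$.

\section{Scalar Exchange}

In a stable background without ghosts, scalar modes add an attractive force between like sources. Our lower bounds therefore hold for the total potential as well. An upper bound requires some knowledge of the matter sector. In this section we take a smooth bulk supported by any number of canonical scalars $\phi$, with arbitrary potentials in the bulk and on the orbifold planes. We assume that there are no tachyons, and that the sources sit at $y=0$ and couple only to the induced metric.

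We use the standard description of the scalar modes \cite{scalar}. In the gauge
\[
ds_5^2=e^{-2A}(1+2\Phi)\,\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Phi)\,dy^2
\]
the branes are straight. The background equations and the $\mu5$ Einstein equation give
\beq
|\phi'|^2=12M_5^3A'',\qquad 12M_5^3\,(\Phi'-2A'\Phi)=-\phi'\cdot\delta\phi .
\label{constr}
\eeq
The four-dimensional kinetic terms are $-e^{-2A}[12M_5^3(\partial\Phi)^2+\frac12(\partial\delta\phi)^2]$. The modes may thus be chosen orthogonal in the norm
\[
{\cal N}=\int_0^\ell(\Phi^2+|v|^2)\,ds,\qquad v=\delta\phi/\sqrt{24M_5^3}.
\]
A mode couples to the sources through $\Phi(0)T^\mu{}_\mu$. After canonical normalization, it gives a Yukawa potential of strength $\ell\,\Phi(0)^2/(3{\cal N})$ relative to $U_N$.

Define $X=w\Phi$, $B=(\ell-s)/w$ and $Z=w+(\ell-s)\partial_sw$. Concavity gives $Z\ge0$, and $Z(0)=1-k_0L$ with $k_0=A'(0^+)$. Equation \reef{constr} implies $|\partial_sX|\le(-w\,\partial_s^2w)^{1/2}|v|$, and differentiation gives
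\[
\partial_sB=-Z/w^2,\qquad -\partial_s(ZB)=Z^2/w^2-B^2w\,\partial_s^2w .
\]
If ${\cal N}$ is finite, $XB=(\ell-s)\Phi$ tends to zero along a sequence $s\to\ell$. Integrating $\partial_s(XB)$ and applying Cauchy--Schwarz, we get
\beq
\ell^2\Phi(0)^2=\left[\int_0^\ell\left(\frac{\Phi Z}{w}-B\,\partial_sX\right)ds\right]^2\le-{\cal N}\int_0^\ell\partial_s(ZB)\,ds\le{\cal N}\,\ell\,(1-k_0L).
\eeq
This holds for every superposition of modes. Taking the superposition with coefficients $\Phi_i(0)/{\cal N}_i$, or the corresponding wave packets, shows that the strengths of all the scalars add up to at most $(1-k_0L)/3$. The bound is saturated by the radion of the two-brane RS model, whose strength is $w_c/3$ \cite{Callin}. Related completeness arguments appear in the study of graviton scattering \cite{Chiv}.

Combining this with \reef{band}, the full linearized potential obeys
\beq
\frac43\coth\frac{\pi r}{L}-\frac13\ \le\ \frac{U(r)}{U_N(r)}\ \le\ \frac43F_{\rm RS}(r)-\frac{k_0L}{3}.
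\label{full}
\eeq
The one-brane RS model, for which $k_0L=1$, saturates the upper bound.

\section{Boxes in More Dimensions}

LMW suggested extending their construction to $n\ge2$ extra dimensions, using intersecting branes \cite{ADDK}. Write the metric as $a^2(\eta+\gamma)$, where $\gamma$ is a smooth internal metric and $a>0$ is a smooth warp factor. The spin-two operator is then $H=-a^{-n-2}\nabla\cdot(a^{n+2}\nabla)$ \cite{BE}. The weighted volume $V=\int a^{n+2}d{\rm vol}_\gamma=M_{\rm Planck}^2/M_{4+n}^{n+2}$, assumed finite, replaces $\ell$ in \reef{subord}. The conformal transformation law of the Ricci tensor turns the null energy condition into
\beq
{\rm Ric}_\gamma+(n+2)\,a\,\nabla\nabla(1/a)\ge0 .
\label{necn}
\eeq
This is the curvature bound of negative effective dimension used in \cite{DDMT}. Heat kernel estimates are known under such bounds when the weight is bounded above and below \cite{LZ}, but a throat with $a\to0$ violates that hypothesis.

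Put the observer at a global maximum $o$ of the warp factor, with $a(o)=1$. Let $\xi$ be the distance from $o$, with primes now denoting $\partial_\xi$. In geodesic polar coordinates, write the weighted volume element as $q^{n-1}d\xi\,d\Omega$, so that $q(0)=0$ and $q'(0)=1$. Set $b=(n-1)q'/q$ and $Q=-(n+2)a'/a$. The ordinary Laplacian of $\xi$ is $b+Q$. Its Riccati inequality, combined with \reef{necn}, gives
\[
b'\le-\frac{(b+Q)^2}{n-1}+\frac{Q^2}{n+2}\le-\frac{b^2+2bQ}{n-1}.
\]
Equivalently,
\beq
(a^{-\kappa}q')'\le0,\qquad\kappa=\frac{2(n+2)}{n-1},
\label{wylie}
\eeq
which is a form of Wylie's comparison inequality \cite{Wylie}. We draw two consequences.

First, suppose that $\gamma$ is complete and that $a$ does not increase along minimizing geodesics leaving $o$. Wherever $q'(\xi)>0$, \reef{wylie} shows that $q'$ was at least as large at all smaller distances. Hence $q\ge\xi q'$, and $b\le(n-1)/\xi$ everywhere. The flat kernel $h=(4\pi t)^{-n/2}e^{-\xi^2/4t}$ then satisfies
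\[
(\partial_t+H)h=\left(\frac{n-1}{\xi}-b\right)h'\le0 .
\]
As in the argument of Cheeger and Yau \cite{CY}, this holds weakly across the cut locus, where the singular part of the Laplacian of $\xi$ is nonpositive. The functions $h$ and $K_t(o,\cdot)$ have the same initial data. The maximum principle on balls of increasing radius, on whose boundaries $h$ tends to zero, gives $K_t(o,\cdot)\ge h$. Therefore
\beq
F(r)\ge\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\;\frac{V}{r^n}\qquad\mbox{for all }r>0 .
\label{flatn}
\eeq
The right side is the flat $(4+n)$-dimensional law, which is approached as $r\to0$, so the constant is sharp.

If $\gamma$ is flat ${\mathbb R}^n$, the monotonicity hypothesis is automatic, because \reef{necn} says that $1/a$ is convex. Thin branes are also allowed in this case, since $b=(n-1)/\xi-Q$ directly. So \reef{flatn} holds at every point of a box of any convex shape surrounded by conformally flat warped regions.

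Second, suppose instead that the geometry is rotationally symmetric about $o$, possibly ending on a reflecting wall. No monotonicity is needed now. Only radial modes couple to the observer. In the coordinate $s=\Omega\int_0^\xi q^{n-1}d\xi'\in(0,V)$, where $\Omega$ is the area of the unit sphere, they obey $H=-\partial_s\sigma\partial_s$ with $\sigma=\Omega^2q^{2n-2}$. Equation \reef{wylie} gives $q'\le a^\kappa\le1$, and so $s\ge\Omega q^n/n$. Thus
\[
\sigma(s)\le\Omega^2(ns/\Omega)^{2-2/n},
\]
and the right side is the coefficient for a flat ball of volume $V$. Applying \reef{comp}, with $f$ concentrating at $o$, we find
\beq
F(r)\ge F_{\rm ball}(r)=1+\frac2n\sum_{i=1}^\infty\left[\frac{(x_i/2)^{n/2-1}}{\Gamma(n/2)\,J_{n/2-1}(x_i)}\right]^2e^{-x_ir/R}.
\label{ball}
\eeq
Here $R$ is the radius of the ball and the $x_i$ are the positive zeros of $J_{n/2}$. The sum runs over the radial Neumann modes of the ball. Among rotationally symmetric geometries, the flat spherical box therefore minimizes the potential at every distance.

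\section{Collider Phenomenology}

Return to five dimensions, with the observer at $y=0$. The cross section for emitting gravitons with available energy $E$ is of order $N(E)/M_{\rm Planck}^2$, where $N(E)=\int_0^E\rho\,dm$ \cite{ADD,LMW}. For a large box and $E\ll k$, LMW estimate $N\simeq2Ez_0/\pi\simeq EL/\pi$.

Let $\theta(t)=\ell K_t(0,0)$. By \reef{mono}, $\theta$ lies between its ADD and RS values. Poisson summation for the former, and \reef{rhoRS} for the latter, give
\[
\frac{L}{\sqrt{4\pi t}}\le\theta(t)\le1+\min\left\{\frac{L}{\sqrt{4\pi t}},\frac{L^2}{4t}\right\}.
\]
For an upper bound on $N$, use $N(E)\le e^{E^2t}[\theta(t)-1]$ at $t=1/(2E^2)$ and at $t=1/E^2$. For a lower bound, split the spectrum at $E$ to get
\[
\theta(t)\le1+N(E)+e^{-E^2(t-\tau)}[\theta(\tau)-1]\qquad(\tau<t),
\]
and take $t=4/E^2$ and $\tau=1/(2E^2)$. Since $(\frac12-\sqrt2\,e^{-7/2})/\sqrt{4\pi}>\frac18$, the result is
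\beq
\frac{EL}{8}-1\ \le\ N(E)\ \le\ \min\left\{\sqrt{\frac{e}{2\pi}}\;EL,\ \frac e4\,(EL)^2\right\}.
\eeq
For $EL\gg1$, the large-box estimate thus holds within a factor of three for every admissible geometry. No arrangement of resonances can enhance the total production on this brane parametrically.

\section{Discussion}

We have shown that the null energy condition confines the spin-two potential on the central brane to a band determined by the two Planck scales. The ADD and RS models form its edges, and the LMW boxes sweep out its interior. Each box gives the smallest correction to Newton's law compatible with its asymptotic curvature.

The ordering applies directly to the parallel patterned plates used in experiments such as \cite{Lee}. Between two sheets a distance $d$ apart, modulated with wave number $\nu$, a mode of mass $m$ gives an interaction proportional to
\[
\frac{e^{-d\sqrt{\nu^2+m^2}}}{\sqrt{\nu^2+m^2}}=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\;e^{-d^2/4t-\nu^2t}\,e^{-m^2t}.
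\]
This is again a positive superposition of heat kernel factors. At fixed $L$, warping can therefore only increase each harmonic of the signal on the central brane above its ADD value. We have not reanalyzed any data.

Our assumptions exclude brane-localized curvature terms and negative-tension sources in the interior of the space, such as orientifold planes. Two questions also remain open within these assumptions. We have not determined whether $c$ in \reef{anyr} can be raised to 1, although the sharp bound \reef{anyp} suggests the stronger statement $F\ge\coth(2\pi r/L)$. Nor do we know whether \reef{flatn} survives when the warp factor is neither monotone nor rotationally symmetric.

\end{document}
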